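# The sharp constant for permutation-symmetric foams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Minzer proved that the least surface area of a permutation-symmetric body tiling $\mathbb R^n$ by $\mathbb Z^n$ is $\Theta(n/\sqrt{\log n})$. We prove that it is $(c_*+o(1))\,n/\sqrt{\ln n}$ for an explicit constant $c_*\approx3.358$, and that invariance under even permutations already forces this much area. Every other primitive permutation group admits an invariant tile of area $O(\sqrt n)$. For permutations of $m$ blocks of fixed size $d\ge2$, the optimal order is $m^{1/2+1/(2d)}$.

## 1. Introduction

A *tile* is a measurable set $D\subset\mathbb R^n$ with $\sum_{k\in\mathbb Z^n}1_D(x+k)=1$ for almost every $x$. For a group $G\le S_n$ permuting the coordinates, put
$$\sigma(G)=\inf\{P(D): D\text{ is a }G\text{-invariant tile}\},$$
where $P$ is the De Giorgi perimeter. One always has $P(D)\le\mathcal H^{n-1}(\partial D)$. Our lower bounds hold for $P(D)$ with no regularity assumption. Our upper bounds hold for $\mathcal H^{n-1}(\partial D)$ with $D$ compact and semialgebraic. So the results are the same for bodies with piecewise smooth boundary.

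### Previous results

Feige, Kindler and O'Donnell [FKO] connected this problem with parallel repetition. Kindler, O'Donnell, Rao and Wigderson [KORW] proved $\sigma(\{1\})=\Theta(\sqrt n)$; see also Alon and Klartag [AK]. Braverman and Minzer [BM] proved
$$c\,\frac n{\sqrt{\ln n}}\le\sigma(S_n)\le C\,\frac n{\sqrt{\ln n}}$$
with unspecified constants. To my knowledge this is the best previous result on symmetric tiles.

Later progress concerns convex tiles without permutation symmetry. Naor and Regev [NR] constructed convex $\mathbb Z^n$-tiles of area $n^{1/2+o(1)}$. Novaga and Song [NS] improved this to $O(\sqrt{n\log n})$, and found the sharp asymptotic constant for convex tiles when the lattice may vary.

### New results

Let $V(t)=t\ln t-t+1$ and
$$\kappa=2\int_0^1\sqrt{V(t)/t}\,dt=4\int_0^1\sqrt{V(t^2)}\,dt .$$

**Theorem 1.** As $n\to\infty$, both $\sigma(S_n)$ and $\sigma(A_n)$ equal
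$$(c_*+o(1))\frac{n}{\sqrt{\ln n}},\qquad c_*=\sqrt2\,\kappa=2\sqrt2\int_0^1\sqrt{\ln t-1+\frac1t}\;dt\approx3.358 .$$

This closes the gap in [BM] and weakens its symmetry hypothesis. Among primitive groups, the hypothesis cannot be weakened further.

**Theorem 2.** If $G\le S_n$ is primitive and does not contain $A_n$, then $\sigma(G)=\Theta(\sqrt n)$, with absolute implied constants.

Intermediate exponents do occur for other groups.

**Theorem 3.** Fix $d\ge2$, and let $G_{m,d}\cong S_m$ act on $(\mathbb R^d)^m$ by permuting the $m$ factors. Then $\sigma(G_{m,d})=\Theta_d\big(m^{1/2+1/(2d)}\big)$.

### Ideas and credit

The following picture is only for orientation. The coordinates modulo 1 are $n$ particles on a circle, and a symmetric tile must choose where to cut the circle. At scale $(\ln n)/n$, the particle density $\rho$ must vanish at the cut. A profile $\rho$ occurs somewhere on the circle only if $H=\int V(\rho)\le1$. Cutting at that profile costs area $\sqrt{2I}\,n/\sqrt{\ln n}$, where $I=\int\rho'^2/\rho$. As in Modica–Mortola [MM],
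$$\sqrt{HI}\ge\int|\rho'|\sqrt{V(\rho)/\rho}\ge\kappa .$$

From [BM] I take two ideas: a symmetric tile avoids the hyperplanes $x_i-x_j\in\mathbb Z\setminus\{0\}$, and cuts can be sampled using product weights. Building tiles by correlated sampling goes back to [KORW]; I sample with exponential clocks, as in [BNS]. The lower bound is a paired calibration in the spirit of Lawlor and Morgan [LM]. A similar factor $\sqrt2$ arises in [NS], by a different argument.

## 2. Standard facts

Write $\partial^*E$ for the reduced boundary, $\nu_E$ for the outer normal, $E^{(1)}$ for the set of density-one points, and $\mathcal H=\mathcal H^{n-1}$.

**(F1)** (Gauss–Green.) If $E$ has finite volume and perimeter and $F$ is a bounded Lipschitz field, then $\int_E\operatorname{div}F=\int_{\partial^*E}F\cdot\nu_E\,d\mathcal H$.

**(F2)** [Mag, Theorem 16.3] For sets $E,U$ of locally finite perimeter,
$$P(E\cap U)=\mathcal H(\partial^*E\cap U^{(1)})+\mathcal H(\partial^*U\cap E^{(1)})+\mathcal H(\{\nu_E=\nu_U\}).$$
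In particular $P(E\cap U)\le P(E)+P(U)$.

**(F3)** [AFP, Theorem 4.17] In a countable partition with locally summable perimeters, $\mathcal H$-almost every point either has density one in some part or lies in the reduced boundaries of two parts.

**(F4)** (Gaussian isoperimetry in the cube; see [Ros].) If $Q$ is an open cube of side $h$ and $v=\min(|Q\cap D|,|Q\setminus D|)$, then
$$P(D;Q)\ge c\,h^{-1}v\sqrt{\ln(|Q|/v)},$$
where $c>0$ does not depend on the dimension.

A uniform random point of a tile is uniform modulo $\mathbb Z^n$. We use this without comment.

## 3. The lower bound in Theorem 1

### 3.1 Three geometric lemmas

**Lemma 4.** Let $D$ be a tile of finite perimeter. Let $F$ be a bounded Lipschitz field with $|F(x+k)-F(x)|\le\sqrt2$ for all $x\in\mathbb R^n$ and $k\in\mathbb Z^n$. Then $\int_D\operatorname{div}F\le P(D)/\sqrt2$.

*Proof.* The translates of $D$ have locally summable perimeters. By (F3), the sets $\Sigma_k=\partial^*D\cap(\partial^*D-k)$, $k\ne0$, cover $\mathcal H$-almost all of $\partial^*D$. At a point $x\in\Sigma_k$, the blow-ups of $D$ and $D-k$ are complementary half-spaces. Hence the $\Sigma_k$ are disjoint, and $\nu_D(x+k)=-\nu_D(x)$ on $\Sigma_k$. Since $\Sigma_k+k=\Sigma_{-k}$, (F1) gives
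$$\int_D\operatorname{div}F=\frac12\sum_{k\neq0}\int_{\Sigma_k}\big(F(x)-F(x+k)\big)\cdot\nu_D(x)\,d\mathcal H\le\frac{P(D)}{\sqrt2}.\qquad\square$$

A *chamber* is a component of the complement of the hyperplanes $x_i-x_j=k$, where $i\ne j$ and $k\in\mathbb Z\setminus\{0\}$. Chambers are open convex polyhedra.

**Lemma 5.** Let $E$ be an $S_n$-invariant subset of a tile, with $P(E)<\infty$. Let $X$ be a field that is Lipschitz on each chamber, with $|X|\le1$ and $\operatorname{div}X\ge0$ a.e. Then $\int_E\operatorname{div}X\le P(E)$.

*Proof.* Reflection in $\{x_i-x_j=k\}$ is the transposition $(ij)$ followed by translation by $k(e_i-e_j)$. It maps $E$ to a set essentially disjoint from $E$. So no point of this hyperplane lies in $E^{(1)}$, and the middle term of (F2) vanishes for every chamber $U$.

The sets in the other two terms are subsets of $\partial^*E$. They are pairwise disjoint as $U$ varies, because disjoint chambers cannot have the same normal at a point. Therefore $\sum_UP(E\cap U)\le P(E)$.

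Extend $X|_U$ to $\mathbb R^n$ by nearest-point projection onto $\overline U$. By (F1), $\int_{E\cap U}\operatorname{div}X\le P(E\cap U)$. Sum over $U$. $\square$

**Lemma 6.** Let $n\ge4$ and let $D$ be an $A_n$-invariant tile. There is an $S_n$-invariant set $E\subset D$ with $P(E)\le2P(D)$ and $|D\setminus E|=O(P(D)/n)$.

*Proof.* Let $D'$ be the common image of $D$ under all odd permutations, and put $E=D\cap D'$. Only the volume estimate needs proof.

Let $Q=Q_1\times\dots\times Q_n$ be a cube of the grid of side $1/(n-3)$. By pigeonhole there are disjoint pairs $\{i,j\}$ and $\{i',j'\}$ with $Q_i\equiv Q_j$ and $Q_{i'}\equiv Q_{j'}$ modulo 1.

- If $Q_i=Q_j$, then $(ij)$ preserves $Q$, so $|Q\setminus D'|=|Q\setminus D|$.
- Otherwise the even permutation $(ij)(i'j')$ maps $Q$ to $Q+k$ for some nonzero $k\in\mathbb Z^n$. Then $2|Q\cap D|=|Q\cap D|+|(Q+k)\cap D|\le|Q|$.

In both cases $|(Q\cap D)\setminus D'|\le\min(|Q\cap D|,|Q\setminus D|)$. This is $O(P(D;Q)/n)$ by (F4). Sum over $Q$. $\square$

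### 3.2 Parameters and typical configurations

Fix $\varepsilon\in(0,1/10)$. Choose the following, in order and independently of $n$:

- $\eta\in(0,1/2)$ and a smooth $g\ge0$ supported in $[\eta,1-\eta]$, with $tg(t)^2\le V(t)$ and $2\int g\ge(1-\varepsilon)\kappa$;
- $R$ with $RV(1-\eta)>2$, and $T=(2R+2)/\varepsilon$;
- $\gamma>0$ with $2R\gamma\|g\|_\infty\le\varepsilon\kappa$;
- $\delta\in(0,1)$ with $\sqrt{\eta/\delta}\ge4\kappa/\varepsilon$;
- a smooth even probability density $K\le1/\delta$ supported in $(-\delta,\delta)$.

For the rest of this section $n$ is large, and $C$ and $O(\cdot)$ may depend on these choices. Put
$$N=T\Big\lfloor\frac n{T\ln n}\Big\rfloor,\qquad L=\frac nN=\ln n+o(1),\qquad y=Nx .$$
Thus $\operatorname{div}_x=N\operatorname{div}_y$. Regard $K$ as a function on the circle $\mathbb R/N\mathbb Z$, and define the smoothed particle density
$$r(s)=\frac1L\sum_iK(s-y_i).$$

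Let $V_\eta(t)=\max_{\ln\eta\le\lambda\le0}(\lambda t-e^\lambda+1)$. This function is nonnegative and nonincreasing, and it equals $V$ on $[\eta,1]$. In particular $tg(t)^2\le V_\eta(t)$. Call $y$ *typical* if $\int_JV_\eta(r)\le1+\varepsilon$ for every arc $J$ of length $T$.

**Lemma 7.** A uniform $y\in(\mathbb R/N\mathbb Z)^n$ is typical with probability $1-o(1)$.

*Proof.* It suffices to treat the $N/T$ arcs $J=[jT,(j+2)T]$. For a bounded function $h$ on the circle, put
$$\Lambda_h=\frac1L\sum_ih(y_i)-\int(e^h-1).$$
For fixed $h$ we have $\mathbb Ee^{\sum h(y_i)}=\big(1+\frac1N\int(e^h-1)\big)^n\le e^{L\int(e^h-1)}$. So $\Pr[\Lambda_h\ge t]\le e^{-Lt}$.

Given $y$, let $\lambda(s)$ attain the maximum defining $V_\eta(r(s))$ for $s\in J$, and let $\lambda=0$ off $J$. Put $h=K*\lambda$. Then $\int\lambda r=\frac1L\sum h(y_i)$, and $\int e^h\le\int e^\lambda$ by Jensen's inequality. Hence $\int_JV_\eta(r)\le\Lambda_h$.

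All these functions $h$ are uniformly bounded, uniformly Lipschitz, and supported in one arc of length $2T+2$. By Arzelà–Ascoli there is a fixed family of $O(1)$ bounded functions such that each $h$ has a member $\tilde h\ge h$ with $\int(e^{\tilde h}-e^h)\le\varepsilon/2$. Then $\Lambda_{\tilde h}\ge\Lambda_h-\varepsilon/2$. By a union bound, the failure probability is $O(Ne^{-(1+\varepsilon/2)L})=o(1)$. $\square$

### 3.3 A field for crowded cuts

Put
$$Z=\min_iy_i,\qquad t_i=(y_i-Z)\bmod N\in[0,N),\qquad M=\#\{i:t_i<2\delta\}\ge1 .$$

**Lemma 8.** There is a field $X$, Lipschitz on each chamber, with $|X|=1$ and $\operatorname{div}_yX\ge(\sqrt M-1)/(2\delta)\ge0$ a.e.

*Proof.* On a chamber, $y_i-Z$ is nonnegative and is never a positive multiple of $N$. So $\lfloor(y_i-Z)/N\rfloor$ is constant there, and $t_i$ is Lipschitz. Define
$$\phi_i=\Big(1-\frac{t_i}{2\delta}\Big)_+,\qquad S=\sum_i\phi_i^2\in[1,M],\qquad X_i=-\frac{\phi_i}{\sqrt S}.$$

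At a generic point the minimum $Z$ is attained at a single index $o$, and $\phi_o=1$ nearby. Let $A$ be the set of the other $M-1$ indices with $\phi_i>0$. For $i\in A$ we have $\partial_i\phi_i=-1/(2\delta)$ and $\partial_o\phi_i=1/(2\delta)$. All other derivatives of the $\phi_i$ vanish. Therefore
$$2\delta\operatorname{div}_yX=\frac{M-1}{\sqrt S}+\frac{\sum_{i\in A}(\phi_i-\phi_i^2)}{S^{3/2}}\ge\frac{M-1}{\sqrt M}\ge\sqrt M-1.\qquad\square$$

### 3.4 A field for sparse cuts

**Lemma 9.** There is a bounded Lipschitz field $F$ on $\mathbb R^n$ such that:

(a) $|F(y+Nk)-F(y)|\le\sqrt2$ for all $y$ and all $k\in\mathbb Z^n$;

(b) $\operatorname{div}_yF\ge-C$ a.e.;

(c) $\operatorname{div}_yF\ge(1-4\varepsilon)\kappa\sqrt L-C$ at almost every typical $y$ with $M\le\eta\delta L$.

*Proof.* **Local fields.** Let $\tau(t)=t/\sqrt{t^2+\gamma^2}$, so that $|\tau|\le1$ and $t\tau(t)\ge(|t|-\gamma)_+$. Put $\psi(s)=-g(r(s))\,\tau(r'(s))$. For $a\in\mathbb R$ let $J_a=[a+1,a+T-1]$ and
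$$v_i^a=\int_{J_a}K(s-y_i)\psi(s)\,ds,\qquad H^a=\int_{J_a}r\,g(r)^2\,ds .$$
By Cauchy–Schwarz, $|v^a|^2\le\sum_i\int_{J_a}K(s-y_i)\psi^2\le LH^a$.

Take a smooth $\chi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,1+\varepsilon]$ and to 0 on $[1+2\varepsilon,\infty)$. Set
$$F^a=\frac{\chi(H^a)\,v^a}{\sqrt{(1+2\varepsilon)L}} .$$
This field is smooth and $N$-periodic in $a$ and in each $y_i$. It satisfies $|F^a|\le1$, and $F_i^a=0$ unless $y_i\in(a,a+T)$ modulo $N$.

**Their divergence.** Since $|\partial_ir|,|\partial_ir'|\le C/L$, we have
$$|\partial_i\psi(s)|\le\frac CL1_{\{r(s)\le1\}},\qquad|\partial_iH^a|\le\frac CL .$$
Differentiating $v^a$ gives
$$\operatorname{div}_yv^a=-L\int_{J_a}r'\psi+\sum_i\int_{J_a}K(s-y_i)\,\partial_i\psi(s)\,ds .$$
The last sum is at most $C\int_{J_a}r1_{\{r\le1\}}=O(1)$ in absolute value. Also $\sum_i|v_i^a|\le L\int_{J_a}rg(r)=O(L)$, so $\nabla H^a\cdot v^a=O(1)$. Hence, uniformly in $a$ and $y$,
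$$\operatorname{div}_yF^a=\chi(H^a)\sqrt{\frac L{1+2\varepsilon}}\int_{J_a}g(r)\,r'\tau(r')\,ds+O(L^{-1/2}).\tag{1}$$
The integrand is nonnegative.

**The global field.** Define
$$F(y)=\frac1T\int_{Z(y)-T}^{Z(y)}F^a(y)\,da .$$
It is bounded and Lipschitz. Since $|\nabla Z|=1$ a.e., differentiating the endpoints contributes at most $2/T$ to the absolute value of the divergence. So (1) gives (b).

For (a), let $a(\theta,Z)$ be the unique point of $\theta+T\mathbb Z$ in $(Z-T,Z]$. Then $F(y)=\frac1T\int_0^TF^{a(\theta,Z(y))}(y)\,d\theta$. By periodicity, $F(y+Nk)-F(y)$ is an average of vectors $F^{a'}(y)-F^a(y)$ with $a'-a\in T\mathbb Z$. Since $N\in T\mathbb Z$, the arcs $(a,a+T)$ and $(a',a'+T)$ coincide or are disjoint modulo $N$. In the first case the two vectors are equal. In the second they have disjoint supports, so their difference has norm at most $\sqrt2$.

For (c), put $z=Z+\delta$. Then $r(z)\le M/(\delta L)\le\eta$. Since $y$ is typical and $RV(1-\eta)>2$, each of $[z-R,z]$ and $[z,z+R]$ contains a point where $r>1-\eta$. So $r$ crosses $[\eta,1-\eta]$ on both sides of $z$, and
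$$\int_{z-R}^{z+R}g(r)\,r'\tau(r')\ge2\int g-2R\gamma\|g\|_\infty\ge(1-2\varepsilon)\kappa .$$
Typicality also gives $\chi(H^a)=1$ for all $a$. The values of $a$ with $J_a\supset[z-R,z+R]$ form a subinterval of $[Z-T,Z]$ of length $T-2R-2=(1-\varepsilon)T$. Now (1) gives (c), because $(1-\varepsilon)(1-2\varepsilon)/\sqrt{1+2\varepsilon}\ge1-4\varepsilon$. $\square$

### 3.5 Conclusion

If $M>\eta\delta L$, Lemma 8 and the choice of $\delta$ give $\varepsilon\operatorname{div}_yX\ge2\kappa\sqrt L-C$. Together with Lemma 9, this shows that at almost every typical point
$$\operatorname{div}_yF+\varepsilon\operatorname{div}_yX\ge(1-4\varepsilon)\kappa\sqrt L-C .$$

Let $D$ be an $A_n$-invariant tile. We may assume $P(D)\le c_*n/\sqrt{\ln n}$. Take $E$ from Lemma 6. By Lemmas 6 and 7, the points $x\in E$ with $Nx$ typical have volume $1-o(1)$. Elsewhere we use $\operatorname{div}_yF\ge-C$ and $\operatorname{div}_yX\ge0$. Lemmas 4 and 5 give
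$$\Big(\frac1{\sqrt2}+2\varepsilon\Big)P(D)\ge\int_D\operatorname{div}_xF+\varepsilon\int_E\operatorname{div}_xX\ge(1-4\varepsilon-o(1))\,\kappa N\sqrt L .$$
Here $N\sqrt L\sim n/\sqrt{\ln n}$, and $\varepsilon$ is arbitrary. Hence
$$\sigma(S_n)\ge\sigma(A_n)\ge(\sqrt2\,\kappa-o(1))\frac n{\sqrt{\ln n}} .$$

## 4. The upper bound in Theorem 1

### 4.1 From weights to tiles

A *$G$-weight* is a function $w(x)=\sum_{k\in\mathbb Z^n}f(x+k)^2$, where $f\ge0$ is compactly supported, Lipschitz, semialgebraic and $G$-invariant, and $\{f>0\}$ projects injectively to $\mathbb T^n=\mathbb R^n/\mathbb Z^n$.

**Lemma 10.** Let $w_1,\dots,w_q$ be $G$-weights with $q\ge2$. Put $W=\sum w_j$ and $p_j=w_j/W$, and suppose $\mathcal H(\{W=0\})=0$. Suppose also that
$$\mathcal E:=\int_{\mathbb T^n}\sum_{j:\,w_j>0}p_j|\nabla\ln w_j|^2=\int_{\mathbb T^n}\frac4W\sum_j|\nabla\sqrt{w_j}|^2$$
is finite. Then there is a compact semialgebraic $G$-invariant tile $D$ with $\mathcal H(\partial D)\le\sqrt{2\mathcal E}$.

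*Proof.* Let $\xi_1,\dots,\xi_q$ be independent exponential variables of mean 1. Define
$$D_j=\{x\in\mathbb R^n:f_j(x)^2/\xi_j>w_l(x)/\xi_l\text{ for all }l\ne j\},$$
$$\Gamma_{jl}=\{x\in\mathbb T^n:w_j/\xi_j=w_l/\xi_l=\max_iw_i/\xi_i>0\}.$$
Each $D_j$ is open, bounded, semialgebraic and $G$-invariant. On $\overline{D_j}$ we have $w_j=f_j^2$. So $\partial D_j\setminus\{W=0\}$ lies in $\{f_j>0\}$ and projects injectively into $\bigcup_{l\ne j}\Gamma_{jl}$.

To compute $\mathbb E\mathcal H(\Gamma_{jl})$, work on $\{w_jw_l>0\}$ and condition on $\xi_j=t$. The set $\Gamma_{jl}$ lies in the level set $\{tw_l/w_j=\xi_l\}$. A point of this level set belongs to $\Gamma_{jl}$ with probability $e^{-t(W-w_j-w_l)/w_j}$ over the remaining variables. Integrate over $\xi_l$ by the coarea formula, and then over $t$:
$$\mathbb E\mathcal H(\Gamma_{jl})=\int\Big|\nabla\frac{w_l}{w_j}\Big|\int_0^\infty te^{-tW/w_j}\,dt\,dx=\int p_jp_l\,|\nabla\ln w_j-\nabla\ln w_l|\,dx .$$

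For any vectors $b_j$ we have $\sum_{j,l}p_jp_l|b_j-b_l|^2\le2\sum_jp_j|b_j|^2$. By Cauchy–Schwarz, the sum of $\mathcal H(\Gamma_{jl})$ over ordered pairs $j\ne l$ has mean at most $\sqrt{2\mathcal E}$.

Fix an outcome where this sum is at most $\sqrt{2\mathcal E}$. Ties then have volume zero, so almost every point of $\mathbb T^n$ has exactly one lift in $\bigcup_jD_j$. The boundary of this union has $\mathcal H$-measure at most $\sqrt{2\mathcal E}$. Let $D$ be its closure. $\square$

### 4.2 The profile

Fix $\varepsilon\in(0,1)$. Choose a positive step function $\omega(t)\ge\sqrt{V(t^2)}$ on $[0,1]$ with $4\int_0^1\omega\le\kappa+\varepsilon$. Let $u$ be the even piecewise linear function with $u(0)=0$ that solves $u'=\omega(u)$ for $s>0$ until it reaches 1, and then stays at 1. For $\rho=u^2$,
$$H:=\int V(\rho)=2\int_0^1\frac{V(t^2)}{\omega(t)}dt\le2\int_0^1\omega,\qquad I:=\int\frac{\rho'^2}\rho=8\int_0^1\omega .$$
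The product $HI$ is invariant under dilation of the variable. After dilating we may assume
$$H=1-\varepsilon,\qquad I\le(\kappa+\varepsilon)^2/(1-\varepsilon).$$
Take $R$ with $\rho=1$ outside $[-R,R]$, and put $\beta=\int(1-\rho)$. Since $u$ vanishes linearly at 0, we have $\int(\rho^{-1/4}-1)<\infty$.

Now put $q=\lfloor n/(2R\ln n)\rfloor$, $N=2Rq$, $L=n/N=\ln n+o(1)$ and $y=Nx$. Regard $\rho$ as a function on $\mathbb R/N\mathbb Z$, and let
$$w_j=\prod_{i=1}^n\rho(y_i-2Rj),\qquad j=1,\dots,q .$$
These are $S_n$-weights: take $f_j=\sqrt{w_j}$ for $y\in(2Rj,2Rj+N)^n$, and $f_j=0$ elsewhere. The weight $w_j$ depends only on the particles in the window $[2Rj-R,2Rj+R)$, and these windows partition the circle. The set $\{W=0\}$ has codimension $q\ge2$.

We will prove
$$\mathcal E\le(1+o(1))\,IN^2L .\tag{2}$$
Lemma 10 then gives $\sigma(S_n)\le(1+o(1))\sqrt{2I}\,n/\sqrt{\ln n}$. Letting $\varepsilon\to0$ completes the proof of Theorem 1.

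### 4.3 Proof of (2)

Let $B=|\nabla_yw_q|^2/w_q$ and $W'=\sum_{j<q}w_j$. By rotational symmetry, $\mathcal E\le N^2q\,\mathbb E[B/W']$. By independence of the particles,
$$\mathbb EB=n\cdot\frac IN\Big(1-\frac\beta N\Big)^{n-1}=(1+o(1))\,LIe^{-\beta L}.$$

Let $e_k$ be the mean of $1/W'$ when $k$ independent uniform particles are placed in the union of the first $q-1$ windows. Since $\rho\le1$, the sequence $e_k$ is nondecreasing. Conditioning on the particles in the last window gives $\mathbb E[B/W']\le e_n\mathbb EB$.

Let $\Pi$ be Poisson with mean $n+n^{2/3}$. Then $\Pr[\Pi\ge n]\to1$, so $e_n\le(1+o(1))\mathbb Ee_\Pi$. With $\Pi$ particles we have a Poisson process of intensity $L'=(n+n^{2/3})/(N-2R)=L+o(1)$. In this model $w_1,\dots,w_{q-1}$ are i.i.d., with
$$\mathbb Ew_j^p=\exp\Big(L'\int(\rho^p-1)\Big).$$
Put $Y_j=w_je^{\beta L'}/(q-1)$ and $Y=\sum_{j<q}Y_j$, so that $\mathbb EY=1$. To obtain (2), it now suffices to show
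$$\mathbb E[1/Y]=\int_0^\infty\mathbb Ee^{-tY}dt\le1+o(1).\tag{3}$$

*Small $t$.* For $\theta\in(0,1)$,
$$\sum_{j<q}\mathbb EY_j^{1+\theta}=(q-1)^{-\theta}\exp\Big(L'\int\big[\rho^{1+\theta}-\rho+\theta(1-\rho)\big]\Big).$$
The integral is $\theta H+o(\theta)$ as $\theta\to0$. Since $H<1$ and $q=n^{1-o(1)}$, we can fix $\theta$ and $c>0$ so that this sum is at most $n^{-2c}$ for large $n$. The inequality $e^{-s}\le1-s+s^{1+\theta}$ for $s\ge0$ then gives
$$\mathbb Ee^{-tY}\le\exp(-t+t^{1+\theta}n^{-2c})\le e^{-t(1-n^{-c})}\qquad(0\le t\le n^c).$$

*Large $t$.* The moment formula gives $\mathbb EY_j^{-1/4}\le n^C$ for a constant $C>c$. Since $e^{-s}\le s^{-1/4}$,
$$\mathbb Ee^{-tY}\le(n^Ct^{-1/4})^{q-1}\le t^{-2}\qquad(t\ge n^{8C}).$$

For intermediate $t$, monotonicity gives $\mathbb Ee^{-tY}\le e^{-n^c/2}$. So the integral in (3) is at most
$$(1-n^{-c})^{-1}+n^{8C}e^{-n^c/2}+n^{-8C}=1+o(1).$$
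This proves Theorem 1. $\square$

## 5. Primitive groups

Let $s(\pi)$ denote the number of points moved by a permutation $\pi$.

**Proposition 11.** If $G\le S_n$ satisfies $\sum_{\pi\in G\setminus\{1\}}2^{-s(\pi)}\le n^{-2}$, then $\sigma(G)=O(\sqrt n)$, with an absolute constant.

*Proof.* The function $u(t)=(1-|t|)_+/\sqrt{t^2+(1-|t|)^2}$ is Lipschitz, and $\sum_{j\in\mathbb Z}u(t-j)^2=1$. For $z\in\{0,\dots,11\}^n$ put $\tilde b_z(x)=\prod_iu(12x_i-z_i)$, and let $b_z$ be its $\mathbb Z^n$-periodization. Then
$$\sum_zb_z^2=1,\qquad\int_{\mathbb T^n}b_z^2=12^{-n},\qquad\sum_z|\nabla b_z|^2=O(n)\ \text{ a.e.}$$

For each $G$-orbit $\mathcal O$ of indices $z$, put
$$f_{\mathcal O}=\sum_{z\in\mathcal O}\Big(\tilde b_z-\max_{\pi\in G\setminus\{1\}}b_{\pi z}\Big)_+,$$
where an empty maximum is 0. This function is $G$-invariant. The term indexed by $z$ is positive only where $z$ is the unique maximizer of $b_z(x)$ over $\mathcal O$. Each term is supported in a cube of side $1/6$. So $\{f_{\mathcal O}>0\}$ projects injectively, and $f_{\mathcal O}$ defines a $G$-weight $w_{\mathcal O}$. Almost everywhere $|\nabla\sqrt{w_{\mathcal O}}|\le2\max_{z\in\mathcal O}|\nabla b_z|$, so $\sum_{\mathcal O}|\nabla\sqrt{w_{\mathcal O}}|^2=O(n)$.

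Since $(b-b')_+^2\ge b^2-2bb'$ for $b,b'\ge0$,
$$W_1:=\sum_{\mathcal O}w_{\mathcal O}\ge1-2\sum_{\pi\ne1}\sum_zb_zb_{\pi z}.$$
The product $b_zb_{\pi z}$ vanishes unless every coordinate of $z-\pi z$ is $0$ or $\pm1$ modulo 12. For uniform $z$, this holds on a cycle of $\pi$ of length $l\ge2$ with probability at most $4^{-(l-1)}\le2^{-l}$. By Cauchy–Schwarz, $\int\sum_zb_zb_{\pi z}\le2^{-s(\pi)}$. By Markov's inequality, $\{W_1<1/2\}$ has measure at most $4n^{-2}$.

To cover this exceptional set, add $n+1$ further weights. For $j=0,\dots,n$, let $U_j=(\frac j{n+1},\frac j{n+1}+1)^n$ and
$$f_j(x)=\frac1n\min\{1,\ 2(n+1)\operatorname{dist}(x,\mathbb R^n\setminus U_j)\}.$$
Each $f_j$ is $4$-Lipschitz, so these weights add $O(n)$ to $\sum|\nabla\sqrt w|^2$. Among the $n+1$ open arcs of length $1/(n+1)$ centred at the points $j/(n+1)$, one contains no coordinate of $x$ modulo 1. So the new weights sum to at least $n^{-2}$ everywhere.

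For the combined family, $\int1/W\le2+4n^{-2}\cdot n^2=6$. Thus $\mathcal E=O(n)$, and Lemma 10 applies. $\square$

*Proof of Theorem 2.* The lower bound is the Euclidean isoperimetric inequality. For the upper bound, the unit cube handles bounded $n$, so let $n$ be large. We use two published results on primitive groups $G\not\supseteq A_n$.

- Every nonidentity element moves at least $(\sqrt n-1)/2$ points [Ba, LS].
- By Maróti [Mar, Theorem 1.1], which uses the classification of finite simple groups, one of the following holds: $G$ is one of four Mathieu groups; or $|G|<n^{1+\log_2n}$; or $G\le S_m\wr S_r$, acting on $r$-tuples of $k$-subsets of $[m]$, with $n=\binom mk^r$ and $1\le k\le m/2$.

In the last case, $kr=1$ means that $G$ contains $A_n$, since Maróti's theorem also gives $G\supseteq A_m^r$ there. If $kr\ge3$, then $m\le3n^{1/3}$ and $r\le\log_2n$. So unless $kr=2$, we have $\ln|G|=O(n^{1/3}\ln^2n)$. The sum in Proposition 11 is then at most $|G|\,2^{-(\sqrt n-1)/2}\le n^{-2}$.

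Suppose $kr=2$, so that $m\asymp\sqrt n$.

- An element of $S_m$ moving $t$ points of $[m]$ moves at least $t(m-2)/2$ pairs. There are at most $m^t$ such elements.
- An element of $S_m\times S_m$ moving $t$ points in total moves at least $tm/2$ points of $[m]^2$. There are at most $(2m)^t$ such elements.
- Each of the other $(m!)^2$ elements of $S_m\wr S_2$ fixes at most $m$ points of $[m]^2$.

The sum in Proposition 11 is therefore at most
$$\sum_{t\ge1}\big(2m\cdot2^{-(m-2)/2}\big)^t+(m!)^2\,2^{-(m^2-m)}\le n^{-2}.\qquad\square$$

## 6. Proof of Theorem 3

Write $x=(x_1,\dots,x_m)$, with particles $x_i\in\mathbb R^d$. Constants may depend on $d$, and we may assume that $m$ is large.

### 6.1 Lower bound

Let $D$ be an invariant tile, and let $\ell$ be the largest even integer with $\ell^d\le m/12$. Divide $\mathbb T^d$ into *cells* of side $1/\ell$. Consider also the $2^d$ grids of *cubes* of side $2/\ell$, with offsets $\alpha\in\{0,1/\ell\}^d$. Call a cube *mixed* if two different lifts of it to $\mathbb R^d$ contain particles. Let $\mu_\alpha(x)$ be the number of mixed cubes in grid $\alpha$.

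Let $Q=Q_1\times\dots\times Q_m$ be a product of lifted cubes of grid $\alpha$. The function $\mu_\alpha$ has a constant value $\mu$ on $Q$. For each mixed cube, choose two particles in different lifts of it. The corresponding $\mu$ disjoint transpositions generate $2^\mu$ permutations, which map $Q$ to distinct integer translates of $Q$. All these translates meet $D$ in the same volume, so $|D\cap Q|\le2^{-\mu}|Q|$. Apply (F4) when $\mu\ge1$ and sum over $Q$:
$$P(D)\ge c\,\ell\int_D\sqrt{\mu_\alpha}\qquad\text{for each }\alpha.\tag{4}$$

Call a cell *good* if it contains a particle modulo 1 and lies in no mixed cube. A good cell has exactly one occupied lift. Two good cells sharing a face lie in a common unmixed cube, so their occupied lifts share the corresponding face. Hence every closed path of good cells lifts to a closed path in $\mathbb R^d$.

Partition the cells into $\ell^{d-2}$ two-dimensional slices, each a copy of $(\mathbb Z/\ell\mathbb Z)^2$. In the periodic extension of a slice to $\mathbb Z^2$, no good path joins distinct congruent points. So good clusters have at most $\ell^2$ cells, and a sufficiently large square has no left–right good crossing. By planar duality, it has a top–bottom crossing by non-good cells with diagonal steps allowed. Projecting it, we find that every slice contains a set of $\ell$ non-good cells that is connected when diagonal steps are allowed.

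Over all slices there are at most $\ell^d8^{2\ell}$ connected sets of $\ell$ cells, as one sees by traversing a spanning tree. For uniform $x\in D$, the probability that at least half the cells of a given set are empty is at most $2^\ell e^{-6\ell}$. Since $128e^{-6}<1$, with probability $1-o(1)$ every slice has at least $\ell/2$ cells lying in mixed cubes. On this event $\sum_\alpha\mu_\alpha\ge2^{-d-1}\ell^{d-1}$. Summing (4) over $\alpha$ gives
$$P(D)\ge c\,\ell^{(d+1)/2}\ge c'\,m^{1/2+1/(2d)} .$$

### 6.2 Upper bound

We cut each coordinate direction along a random graph that avoids the particles. Let $\ell=\lceil m^{1/d}\rceil$ and $\mathcal S=\{1/M,2/M,\dots,1\}$, where $M\ge4m(2e)^{2m}$ is an integer.

**An elementary estimate.** Let $u_j(b)=\min(1,|\alpha_jb+\beta_j|)$ for $j=1,\dots,k$, where $k\le m$, and put $u_j^*=\max_{[0,1]}u_j$. Then
$$\frac1M\sum_{b\in\mathcal S}\prod_ju_j(b)^2\ge\frac12(2e)^{-2k}\prod_j(u_j^*)^2.\tag{5}$$
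Indeed, $u_j(b)\ge u_j^*|b-b_j|$ on $[0,1]$, where $b_j\in[0,1]$ minimizes $|\alpha_jb+\beta_j|$. Since $\int_0^1\ln|b-b_j|\,db\ge-\ln(2e)$, Jensen's inequality gives $\int_0^1\prod_j|b-b_j|^2db\ge(2e)^{-2k}$. The integrand is $2m$-Lipschitz, so the Riemann sum differs from the integral by at most $2m/M$.

**The weights.** A *height function* is a map $\zeta:(\mathbb Z/\ell\mathbb Z)^{d-1}\to\mathcal S$. Extend it periodically and multilinearly to $\mathbb R^{d-1}$. For a direction $a\in[d]$ and $s\in\mathbb R^d$, let $s^a$ be the $a$-th coordinate of $s$ and $\hat s^a$ the vector of the other coordinates. Put
$$\theta_{a,\zeta}(s)=\ell s^a-\zeta(\ell\hat s^a),\qquad u_{a,\zeta}(s)=\min\{1,\operatorname{dist}(\theta_{a,\zeta}(s),\ell\mathbb Z)\}.$$
For each $d$-tuple $(\zeta_1,\dots,\zeta_d)$ of height functions, take the weight
$$w(x)=\prod_{a=1}^d\prod_{i=1}^mu_{a,\zeta_a}(x_i)^2 .$$
We have $\theta_{a,\zeta}(s+k)=\theta_{a,\zeta}(s)+\ell k^a$ for $k\in\mathbb Z^d$. So $w$ is a $G_{m,d}$-weight: take $f=\sqrt w$ where all $\theta_{a,\zeta_a}(x_i)\in(0,\ell)$, and $f=0$ elsewhere.

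Each $u_{a,\zeta}$ is $O(\ell)$-Lipschitz and equals 1 outside the slab $B_a=\{s:\operatorname{dist}(s^a,\mathbb Z)\le2/\ell\}$. As a function of one height, with the others fixed, $u_{a,\zeta}(s)$ has the form used in (5). If $s\in B_a$, the vertex with the largest interpolation coefficient at $\ell\hat s^a$ gives a slope of absolute value at least $2^{1-d}$. Call it the *main vertex* of $s$.

In particular, for uniform $\zeta$ each $u_{a,\zeta}(x_i)$ vanishes with probability at most $1/M<1/m$. Hence $W>0$ everywhere.

**The energy.** For fixed $x$, the probabilities $w/W$ make $\zeta_1,\dots,\zeta_d$ independent. Write $\langle\cdot\rangle$ for this average. Then
$$\mathcal E\le C\ell^2\sum_{a,i}\mathbb E_x\Big[1_{B_a}(x_i)\,\big\langle u_{a,\zeta_a}(x_i)^{-2}\big\rangle\Big].$$

Suppose $x_i\in B_a$, and condition on all heights of $\zeta_a$ except the one at the main vertex of $x_i$. That height affects only particles within sup-distance $4/\ell$ of $x_i$ on the torus. Let $k_i$ be the number of particles within this distance, including $x_i$.

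The factor belonging to $x_i$ has maximum $u^*\ge2^{-d}$. In the conditional average, bound each factor of the numerator by its maximum and apply (5) to the denominator. This gives
$$\big\langle u_{a,\zeta_a}(x_i)^{-2}\big\rangle\le2\cdot4^d(2e)^{2k_i}.$$

Given $x_i$, the variable $k_i-1$ is binomial with mean at most $8^d$. So the right side has bounded expectation. Since $\Pr[x_i\in B_a]=4/\ell$, we obtain $\mathcal E=O(m\ell)$. Lemma 10 gives a tile of area $O(\sqrt{m\ell})=O(m^{1/2+1/(2d)})$. $\square$
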